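\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cX}{\mathcal X}
\newcommand{\cM}{\mathcal M}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fv}{\mathfrak v}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\co}{\mathfrak{co}}
\newcommand{\SL}{\mathrm{SL}_2(\C)}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
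\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Conformal Rigidity for Massless Scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Coleman--Mandula theorem restricts the symmetries of a relativistic $S$-matrix. For massless particles the conformal group is expected to be the largest possible spacetime symmetry. The classical arguments apply to connected groups whose generators are assumed to have distribution kernels in momentum space. We prove the massless theorem without this assumption and without connectedness. Consider finitely many massless particle types in four dimensions. Suppose that any two plane waves scatter, and that the partial waves are locally Lipschitz in the energy and tend to zero at large spin. We show that the group of all unitary symmetries is a finite-dimensional Lie group and that the internal symmetries form a compact normal subgroup. Up to parity, the quotient is either the Poincar\'e group extended by a closed group of dilations, or the conformal group. As an application we determine all unitary operators which preserve the $L^4$ Strichartz norm of positive frequency solutions of the wave equation.
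\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{symmetry} of an $S$-matrix is a unitary operator on the one-particle space whose second quantization commutes with $S$. Coleman and Mandula \cite{CM67} studied connected groups of symmetries containing the Poincar\'e group. Besides Poincar\'e invariance they assumed that there are finitely many particle types below any mass, that elastic amplitudes are analytic, and that any two plane waves scatter. Their last hypothesis, which they called an ``ugly technical assumption'', requires the generators to be integral operators in momentum space with distributions as kernels. They raised the question whether it can be eliminated. Unlike the hypotheses on $S$, it is a restriction on the unknown group. A priori a symmetry need not lie on a one-parameter group, and a generator need not share any domain with the energy.

For massless particles the conclusion of \cite{CM67} has to be modified, because dilations and special conformal transformations can occur. The resulting Lie algebras were found by Haag, {\L}opusza\'nski and Sohnius \cite{HLS75}, see also \cite[Ch.~24, App.~B]{We00}, again for generators given by kernels. Related results in local quantum field theory are obtained in \cite{GR79, BLR86}, and for massless particles in \cite{St90}. They also concern generators or charges of a prescribed type. The rigorous version of the original theorem in \cite{PH97} keeps the technical assumption. The discrete Coleman--Mandula theorem \cite[Thm.~7.1]{HO21} presupposes the theorem for the identity component.

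In this paper we remove the technical assumption for massless particles. Let $\cH$ be the one-particle space and let $Q$ be the two-particle part of $(S-1)^*(S-1)$. We study the group
\[
G=\{U\in \mathrm U(\cH): (U\otimes U)Q=Q(U\otimes U)\},
\]
which contains every symmetry of $S$. The main result (Theorem~\ref{main}) says that $G$ is a Lie group and that, modulo a compact group of internal symmetries, it is a closed group of conformal transformations. The hypotheses on $Q$ are given in Definition~\ref{defQ}; in place of analyticity they contain a Lipschitz condition on the partial waves. As in \cite{HLS75}, we take the existence of the $S$-matrix for granted. Massive particles, continuous spin and supersymmetries are not treated here.

The paper is organized as follows. In Section~2 we show that a weakly convergent sequence of symmetries cannot separate two interacting particles, as long as their energies stay under control. This is an argument of concentration compactness type, cf.\ \cite{Li84}. It determines the symmetries which commute with translations.

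Section~3 contains the main step, the local compactness of $G$. If the eigenvalues of the partial waves do not depend on the energy, the weak closure of $G$ is a semigroup of partial isometries, and positivity of the energy forces it to be $G\cup\{0\}$. Otherwise we have no information on $Q$ at high or low energy. But then a function of $Q$ generates a unitary group which commutes with all symmetries and carries certain pairs of particles to infinity. There we apply an averaging estimate, which is proved in the appendix.

In Section~4 we use the solution of Hilbert's fifth problem. After that the Lie algebra argument of \cite{CM67, HLS75, We00} can be carried out on smooth vectors. Section~5 contains the applications.

\section{Massless two-particle scattering}

\subsection{Scattering operators and their symmetries}

We write $a\cdot p$ for the Minkowski product and $|a|$ for the Euclidean norm on $\R^4$. Let
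\[
\Sigma=\{p\in\R^4: p\cdot p=0,\ p_0>0\},\qquad d\mu(p)=\frac{d^3\mathbf p}{2p_0},
\]
and $\cP=\R^4\rtimes\SL$. Fix a hermitian $n\times n$ matrix $h$ with eigenvalues in $\frac12\mathbb Z$, the \emph{helicity}. Let $\pi$ be the corresponding sum of massless Wigner representations of $\cP$ on $\cH=L^2(\Sigma,\C^n)$. This notation stands for the $L^2$-sections of a homogeneous hermitian bundle, whose fibers are identified with $\C^n$ up to a factor $e^{i\varphi h}$. Translations act by $T_a=e^{ia\cdot p}$, and we put $T=\{T_a:a\in\R^4\}$.

We use the following standard facts. The operators commuting with $T$ are the bounded measurable matrix functions on $\Sigma$. The commutant of $\pi$ consists of the constant matrices commuting with $h$; its unitary group is denoted by $\mathrm U(n)^h$. The closed invariant subspaces are the spaces $L^2(\Sigma,\cX)$ with $\cX\subset\C^n$ invariant under $h$. There are unitary dilations $\delta_\lambda$, $\lambda>0$, which commute with $\pi(\SL)$ and $\mathrm U(n)^h$ and satisfy $\delta_\lambda T_a\delta_\lambda^*=T_{\lambda a}$. Finally, $T_a\to0$ weakly for $a\to\infty$. Hence $T\cong\R^4$ is closed in $\mathrm U(\cH)$, which always carries the strong topology.

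For a compact set $C\subset\Sigma$, a Borel set $I\subset\R$ and $0\ne r\in\R^4$ we have
\begin{equation}\label{slab}
\mu\{p\in C: r\cdot p\in I\}\le c_C\,|I|/|r|.
\end{equation}
To see this, write $r\cdot p=p_0(r_0-|\mathbf r|\cos\vartheta)$. Integrate first over $\cos\vartheta$ if $|\mathbf r|\ge|r|/4$, and first over $p_0$ otherwise. In particular hyperplanes meet $\Sigma$ in null sets, so that
\begin{equation}\label{shift}
r\neq0\quad\Longrightarrow\quad p+r\notin\overline\Sigma\ \text{ for almost all } p\in\Sigma .
\end{equation}

For two particles put $P=p+q$ and $s=P\cdot P=2p\cdot q$. Then $\mu\otimes\mu=\int\nu_P\,dP$, where $\nu_P$ is the rotation invariant measure on the sphere $\{p+q=P\}$ in the rest frame of $P$. Its total mass is independent of $P$. By the Cauchy--Schwarz inequality and Plancherel's theorem this gives the Strichartz inequality \cite{Str77}
\begin{equation}\label{strichartz}
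\|\widehat{f\mu}\|_{L^4(\R^4)}\le c\,\|f\|_{L^2(\mu)} .
\end{equation}
We have $\cH\otimes\cH=\int^\oplus\cH(P)\,dP$. Boosts and dilations identify all $\cH(P)$ with one space of sections over $\mathbb S^2$. Its $\mathrm{SU}(2)$-isotypic component of spin $J$ is finite-dimensional and consists of continuous sections. Let $\Pi_N$ be the projection of $\cH\otimes\cH$ onto the spins $J\le N$. A bounded operator $Q$ commuting with $\pi\otimes\pi$ acts on the spin $J$ component of $\cH(P)$ by a matrix $Q^J(s)$, its \emph{partial wave}.

\begin{dfn}\label{defQ}
A \emph{scattering operator} is a bounded operator $Q\ge0$ on $\cH\otimes\cH$ which commutes with $\pi\otimes\pi$ and satisfies:
\begin{itemize}
\item[(A1)] Every $Q^J$ is locally Lipschitz on $]0,\infty[$, and $\lim_{J\to\infty}\|Q^J(s)\|=0$ for every $s>0$.
\item[(A2)] For almost every $(p,q)$ and all non-zero $e,e'\in\C^n$ there is a section $\Phi\in\cH(p+q)$ in the range of some $Q^J(s)$ with $\la e\otimes e',\Phi(p,q)\ra\ne0$.
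\end{itemize}
\end{dfn}

Condition (A2) says that $Q$ does not annihilate the product of two plane waves. No uniformity in $s$ is required in (A1).

From now on $Q$ is a scattering operator and $G$ is the group defined in the introduction. It is closed in $\mathrm U(\cH)$, hence Polish, and it contains $\pi(\cP)$. The group of \emph{internal symmetries} is the compact Lie group $K=G\cap\mathrm U(n)^h$.

\begin{lem}\label{occur}
If $A,B\in B(\cH)$ are non-zero and commute with $T$, then $Q(A\otimes B)\ne0$.
\end{lem}
\begin{proof}
Otherwise $(A^*\otimes B^*)Q=0$. For almost every $(p,q)$ the matrix $A(p)^*\otimes B(q)^*$ then annihilates all the values $\Phi(p,q)$ occurring in (A2). This is impossible where $A(p)\neq 0$ and $B(q)\ne0$.
\end{proof}

\begin{lem}\label{trivial}
\begin{itemize}
\item[\rm(a)] Every continuous homomorphism of $\cP$ or $\SL$ into a compact group is trivial. So is every continuous action by automorphisms of a compact group.
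\item[\rm(b)] Let $X\subset\cH$ be closed and $\pi$-invariant, and let $\cM\subset B(X)$ be a von Neumann algebra normalized by $\pi$. If $\cM$ commutes with a family of compact self-adjoint operators on $X$ with trivial common kernel, then $\cM$ commutes with $\pi$.
\end{itemize}
\end{lem}
\begin{proof}
Both groups are connected and have no non-trivial finite-dimensional unitary representations.

(a) The first assertion follows from the Peter--Weyl theorem. An action on a compact group $N$ induces a unitary representation on $L^2(N)$. By connectedness it preserves each Peter--Weyl block, so it is trivial.

(b) The eigenspaces for the non-zero eigenvalues of the compact operators are finite-dimensional and $\cM$-invariant, and they span $X$. Hence $\cM$ is a product of matrix algebras. By connectedness $\cP$ preserves each factor, and by (a) it acts trivially on it.
\end{proof}

\subsection{Weak limits of symmetries}

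The hypotheses on $Q$ are symmetric in the two tensor factors, so all statements below also hold with the factors exchanged. We write $1_C$ for the projection onto the momenta in $C$.

\begin{lem}\label{small}
Let $\xi_j,\eta_j\in\cH$ be supported in a compact set $C\subset\Sigma$, with $\|\xi_j\|_\infty\le1$ and $\|\eta_j\|\le1$. Suppose that
\[
\big\|(\la f,\xi_j\ra\mu)*(\la g,\eta_j\ra\mu)\big\|_{L^2(\R^4)}\to0
\]
for all continuous sections $f,g$, the inner products being pointwise. Then $Q(\xi_j\otimes\eta_j)\to0$.
\end{lem}
\begin{proof}
Let $\Theta_j=\xi_j\otimes\eta_j$ and $\eps>0$. By \eqref{slab} the spectral measures of $s$ in the vectors $\Theta_j$ have uniformly bounded densities, and they are supported in a fixed bounded interval. By (A1) and Egorov's theorem there are a compact set $I\subset\,]0,\infty[$ and an $N$ such that
\[
\|(1-1_I(s))\Theta_j\|\le\eps\quad\text{for all $j$},\qquad\|Q(1-\Pi_N)1_I(s)\|\le\eps .
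\]
It remains to show that $\Pi_N1_I(s)\Theta_j\to0$. The ranges of the $\Pi_N(P)$ have orthonormal bases given by finitely many sections $\Phi(p,q)$ which are continuous on $\{s>0\}$. Approximate each $\Phi$ uniformly on $(C\times C)\cap\{s\in I\}$ by finite sums of products $f\otimes g$. As $\nu_P$ has constant mass, the function $P\mapsto\int\la\Phi,\Theta_j\ra\,d\nu_P$ is then approximated in $L^2(\{s\in I\},dP)$, uniformly in $j$, by finite sums of the convolutions in the hypothesis.
\end{proof}

We call $Q$ \emph{uniform} if $\|Q(1-\Pi_N)\|\to0$ for $N\to\infty$.

\begin{lem}\label{compact}
Let $\kappa$ be a compact operator on $\cH$.
\begin{itemize}
\item[\rm(a)] The operator $(\kappa\otimes1_C)Q$ is compact for every compact $C\subset\Sigma$.
\item[\rm(b)] If $Q$ is uniform, then $(\kappa\otimes1)Q$ is compact.
\end{itemize}
\end{lem}
\begin{proof}
Taking adjoints and approximating $\kappa$, it suffices to consider the operator $\eta\mapsto Q(\xi\otimes\eta)$, where $\xi$ is bounded and supported in $\{\alpha\le p_0\le\beta\}$ with $\alpha>0$.

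(a) Let $\eta_j\to0$ weakly, with supports in $C$. Let $u$ and $u_j$ be the Fourier transforms of $\la f,\xi\ra\mu$ and $\la g,\eta_j\ra\mu$. By \eqref{strichartz}, $u\in L^4$ and $(u_j)$ is bounded in $L^4$. Since $u_j\to0$ pointwise, $|u_j|^2\to0$ weakly in $L^2$. Thus $\|uu_j\|_2\to0$, and Lemma~\ref{small} applies.

(b) Let $\eta$ be supported in $\{q_0\notin[\eps,\eps^{-1}]\}$ and put $\Theta=\xi\otimes\eta$. The kernel of $\Pi_N(P)$ is bounded independently of $P$, so
\[
\|\Pi_N(P)\Theta(P)\|^2\le c_N\,\nu_P(\supp\Theta(P))\,\|\Theta(P)\|^2 .
\]
Under $\nu_P$, each of $p_0$ and $q_0$ is uniformly distributed on an interval of length $|\mathbf P|\ge|p_0-q_0|$. For small $\eps$ it follows that
\[
\nu_P(\supp\Theta(P))\le c\Big(\frac{\eps}{\alpha-\eps}+\frac{\beta}{\eps^{-1}-\beta}\Big).
\]
By uniformity, $\|Q(\xi\otimes\eta)\|/\|\eta\|$ tends to $0$ with $\eps$, uniformly in such $\eta$. Now (b) follows from (a).
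\end{proof}

A bounded sequence $(\psi_j)$ in $\cH$ is called \emph{tight} if for every $\eps>0$ there is a compact $C\subset\Sigma$ with $\sup_j\|(1-1_C)\psi_j\|\le\eps$. Tightness in $\cH\otimes\cH$ is defined with $1_C\otimes1_C$.

\begin{prop}\label{split}
Let $W_j\in G$ converge weakly to $v\in B(\cH)$, and put $B=v^*v$. Let $\Xi$ lie in the closure of the range of $Q$. If $Q$ is uniform, or if $(W_j\otimes W_j)\Xi$ is tight, then
\[
(B\otimes(1-B))\Xi=((1-B)\otimes B)\Xi=0 .
\]
\end{prop}
\begin{proof}
Let $\kappa$ be compact. Since $W_j\otimes W_j$ commutes with $Q$, Lemma~\ref{compact} shows in both cases that the sequence $(\kappa W_j\otimes W_j)\Xi$ is relatively compact. It therefore converges in norm to its weak limit $(\kappa v\otimes v)\Xi$. On the other hand $\kappa W_j\to\kappa v$ strongly, so
\[
\|(\kappa W_j\otimes W_j)\Xi\|=\|(\kappa W_j\otimes1)\Xi\|\to\|(\kappa v\otimes1)\Xi\|.
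\]
Letting $\kappa\to1$ strongly, we obtain $\|(v\otimes v)\Xi\|=\|(v\otimes1)\Xi\|$. Hence the positive operator $B\otimes(1-B)$ annihilates $\Xi$. The second equation is symmetric to the first.
\end{proof}

\subsection{Symmetries commuting with translations}

We shall use Wolff's cone restriction theorem \cite{Wo01}: if $C\subset\Sigma$ is compact and $\rho>3$, then $\|\widehat{f\mu}\|_{L^\rho(\R^4)}\le c_{C,\rho}\|f\|_\infty$ for all $f$ supported in $C$. We also recall that, by Whitehead's lemma, every continuous cocycle $\SL\to\R^4$ has the form $\Lambda\mapsto\Lambda a-a$.

\begin{prop}\label{central}
The centralizer $Z$ of $T$ in $G$ is $T\times K$.
\end{prop}
\begin{proof}
We first show that $Z/T$ is compact. Let $z_j\in Z$. Choose bounded, compactly supported $\xi,\eta$ with $Q(\xi\otimes\eta)\ne0$. The $z_j$ are unitary matrix functions, and $\|Q(z_j\xi\otimes z_j\eta)\|$ does not depend on $j$.

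Suppose that, for every continuous $f$, the Fourier transforms of $\la f,z_j\xi\ra\mu$ tend to $0$ uniformly. By Wolff's theorem with $\rho=7/2$ they then tend to $0$ in $L^4$. In view of \eqref{strichartz}, this contradicts Lemma~\ref{small}. So along a subsequence there are $b_j\in\R^4$ such that $T_{b_j}z_j$ converges weakly to a matrix function $v\ne0$.

The tightness in Proposition~\ref{split} is automatic here. Hence $Q(v^*v\otimes(1-v^*v))=0$, and $v^*v=1$ by Lemma~\ref{occur}. An isometric matrix function is unitary, so the convergence is strong and $v\in Z$.

By Lemma~\ref{trivial}(a), $\SL$ acts trivially on $Z/T$. For $z\in Z$ we thus have $\pi(\Lambda)z\pi(\Lambda)^*=T_{c(\Lambda)}z$, where $c$ is a continuous cocycle. If $c(\Lambda)=\Lambda a-a$, then $T_{-a}z\in K$. Finally $T\cap K=\{1\}$, and the product is topological because $T$ is closed and $K$ is compact.
\end{proof}

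The smearing over translations in the next proof is taken from \cite{CM67}.

\begin{prop}\label{propagate}
Let $X\ne0$ be a closed $\pi$-invariant subspace. If $g\in G$ is the identity on $X$, then $g\in K$.
\end{prop}
\begin{proof}
For $\chi\in X$ define $Q_\chi\ge0$ by $\la\eta',Q_\chi\eta\ra=\la\chi\otimes\eta',Q(\chi\otimes\eta)\ra$. The commutant $\cM$ of these operators contains $g$ and is normalized by $\pi$.

Let $\cM_0\subset\cM$ be the subalgebra commuting with $T$. It commutes with the operators $1_CQ_\chi1_C$, which are compact by Lemma~\ref{compact}(a). Their common kernel lies in the $T$-invariant subspace $\{\eta:Q(X\otimes\eta)=0\}$, which is zero by Lemma~\ref{occur}. So $\cM_0$ commutes with $\pi$ by Lemma~\ref{trivial}(b).

Let $r\ne0$. By \eqref{shift} there are a non-empty open set $O\subset\Sigma$ and a neighborhood $O'$ of $r$ with $(O+O')\cap\overline\Sigma=\emptyset$. Let $f$ be a Schwartz function such that $\int f(b)e^{ib\cdot r'}db$ is supported in $r'\in O'$, and put
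\[
g_f=\int f(b)\,T_b\,g\,T_{-b}\,db\in\cM .
\]
This operator transfers only momenta in $O'$. Hence it annihilates $1_O\cH$, and so do all $T_bg_fT_{-b}$. The projection onto the common kernel of these operators lies in $\cM_0$. The kernel is therefore $\pi$-invariant, and as it contains $1_O\cH$, it is $\cH$. Thus $g_f=0$.

It follows that every matrix coefficient of $b\mapsto T_bgT_{-b}$ has Fourier transform supported in $\{0\}$. Being bounded, it is constant. So $g\in\cM_0$.
\end{proof}

\begin{lem}\label{normal}
Let $U\in G$ satisfy $UT_aU^*=T_{La}$ for all $a$. Then $L\in\R_{>0}\cdot\mathrm O^\uparrow(1,3)$. If $L\in\lambda\,\mathrm{SO}_0(1,3)$, then $U\in\pi(\cP)\,\delta_\lambda\,\mathrm U(n)^h$.
\end{lem}
\begin{proof}
The Minkowski adjoint of $L$ preserves the spectrum $\overline\Sigma$ of $T$, which gives the first assertion. For the second we may assume $L=\lambda\,\mathrm{id}$. By Proposition~\ref{central},
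\[
U\pi(\Lambda)U^*=T_{c(\Lambda)}k(\Lambda)\pi(\Lambda),\qquad \Lambda\in\SL,
\]
with a continuous cocycle $c$ and a continuous homomorphism $k:\SL\to K$. Here $k$ is trivial and $c$ is a coboundary. After multiplication by a translation, $U$ therefore commutes with $\pi(\SL)$. Then $\delta_\lambda^*U$ commutes with $\pi$.
\end{proof}

\section{Local compactness of the symmetry group}

In this section we show that $G$ is locally compact. If the eigenvalues of all the matrices $Q^J(s)$ are independent of $s$, then so are their norms, and $Q$ is uniform by (A1). The following two subsections therefore cover all cases.

\subsection{Uniform scattering operators}

We need the Borchers--Arveson theorem \cite[Thm.~3.2.46]{BR87}: if a unitary one-parameter group with positive generator normalizes a von Neumann algebra, then it acts on this algebra by inner automorphisms.

\begin{thm}\label{uniform}
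If $Q$ is uniform, then the weak closure of $G$ is $G\cup\{0\}$. In particular $G$ is locally compact.
\end{thm}
\begin{proof}
The weak closure $\overline G$ is compact and metrizable, and it is closed under products and adjoints. Let $v\in\overline G$ and $B=v^*v$. By Proposition~\ref{split},
\begin{equation}\label{BB}
Q(B\otimes(1-B))=Q((1-B)\otimes B)=0 .
\end{equation}
Multiplying these equations on the right by $(1-B)\otimes1$ and $B\otimes1$ respectively and adding, we get $Q(B(1-B)\otimes1)=0$. The subspace $\{\xi:Q(\xi\otimes\cH)=0\}$ is $T$-invariant, hence zero by Lemma~\ref{occur}. So $B$ is a projection.

Let $e,f\in\overline G$ be projections. Then $efe=(fe)^*(fe)$ is a projection. This gives $ef(1-e)fe=0$, so $e$ and $f$ commute. The projections in $\overline G$ therefore generate an abelian von Neumann algebra, and it is normalized by $T$. For future timelike $a$ the group $(T_{ta})_{t\in\R}$ has a positive generator. By the Borchers--Arveson theorem it acts trivially on this algebra. As these $a$ span $\R^4$, the projection $B$ commutes with $T$.

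Now \eqref{BB} and Lemma~\ref{occur} give $B\in\{0,1\}$. The same applies to $vv^*$. Hence $v$ is zero or unitary, and in the second case $v\in G$. Since the weak and strong topologies agree on $\mathrm U(\cH)$, the group $G=\overline G\setminus\{0\}$ is locally compact.
\end{proof}

\subsection{Energy dependent scattering operators}

In this subsection we assume that one of the ordered eigenvalues $\lambda(s)$ of some $Q^J(s)$ is not constant. It is a locally Lipschitz function. The set where it has a non-zero derivative has positive measure, and is a countable union of sets on which $\lambda$ is injective. We can thus choose a compact set $I\subset\,]0,\infty[$ of positive measure on which $\lambda$ is positive and injective. Let $\gamma$ be a bounded continuous real function with $\gamma(\lambda(s))=s/2$ for $s\in I$.

Let $\cB$ be the space of all $\Psi\in\cH\otimes\cH$ which vanish for $s\notin I$ and for which $\Psi(P)$ lies in the $\lambda(s)$-eigenspace of $Q^J(s)$. It is non-zero and $\pi\otimes\pi$-invariant, and it lies in the closure of the range of $Q$. For $\Psi\in\cB$ and $\theta\in\R$ we have
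\begin{equation}\label{flow}
\Psi_\theta:=e^{i\theta\gamma(Q)}\Psi=e^{i\theta\,p\cdot q}\,\Psi .
\end{equation}
The operator in the middle commutes with $g\otimes g$ for every $g\in G$. The operator on the right translates the first particle by $\theta q$.

Let $X$ be the smallest closed subspace with $\cB\subset X\otimes X$. It is $\pi$-invariant, so $X=L^2(\Sigma,\cX)$ for some $\cX\subset\C^n$. We call the two partial traces of the operators $|\Psi\ra\la\Psi|$, $\Psi\in\cB$, the \emph{marginals}. They are compact and their ranges span $X$. By Lemma~\ref{trivial}(b),
\begin{equation}\label{marg}
\text{an operator on $X$ which commutes with all marginals commutes with $\pi$.}
\end{equation}

Fix a free ultrafilter $\omega$ on $\mathbb N$. For $A\in B(\cH)$ let $\ell^A$ be the weak-$*$ limit, as $R\to\omega$, of the functions $y\mapsto T_{-Ry}AT_{Ry}$ in $L^\infty(\Sigma)\,\overline\otimes\,B(\cH)$. By Lemma~\ref{average}(b) and Remark~\ref{pairs}, almost every $\ell^A(y)$ commutes with $T$. So $\ell^A$ is a bounded matrix function $\ell^A(y,p)$. The map $(\tau,q)\mapsto\tau q$ sends integrable densities on $]0,\infty[\,\times\Sigma$ to integrable densities on $\Sigma$. Hence \eqref{flow} yields
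\begin{equation}\label{limit}
\begin{split}
&\lim_{R\to\omega}\int_0^\infty e^{-\tau}\la\Psi_{R\tau},(A\otimes1)\Psi_{R\tau}\ra\,d\tau\\
&\qquad=\int_0^\infty e^{-\tau}\iint\big\la\Psi(p,q),(\ell^A(\tau q,p)\otimes1)\Psi(p,q)\big\ra\,d\mu(p)\,d\mu(q)\,d\tau .
\end{split}
\end{equation}
The same holds for $1\otimes A$, with $1\otimes\ell^A(\tau p,q)$ on the right.

Fix also a strictly positive probability density $w$ on $\Sigma$. Then
\[
F\mapsto\lim_{R\to\omega}\int w(y)F(Ry)\,d\mu(y)
\]
is a mean on the bounded uniformly continuous functions on $\R^4$. By the Markov--Kakutani theorem, the closed convex hull of its translates contains a translation invariant mean $\fm$. Since $\ell^A(y)$ commutes with $T$, all these translates agree on the functions $b\mapsto\la T_b\psi,AT_b\psi\ra$. Thus
\begin{equation}\label{mean}
\fm\big(b\mapsto\la T_b\psi,AT_b\psi\ra\big)=\int w(y)\la\psi,\ell^A(y)\psi\ra\,d\mu(y).
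\end{equation}

\begin{lem}\label{tight}
Let $g\in G$, $\psi\in X$ and $C_j=\{p\in\Sigma:j^{-1}\le p_0\le j\}$. Then
\[
\lim_{j\to\infty}\fm\big(b\mapsto\|(1-1_{C_j})gT_b\psi\|^2\big)=0 .
\]
\end{lem}
\begin{proof}
Put $A_j=g^*(1-1_{C_j})g$. The functions $\ell^{A_j}$ decrease to a matrix function $\ell\ge0$. By \eqref{mean} we have to show that $\ell(y,p)\cX=0$ almost everywhere.

Every vector in $\cH\otimes\cH$ is a convergent sum of vectors $\Phi$ for which each $\Phi(P)$ is zero or an eigenvector of $Q(P)$. For these we have $|e^{i\theta\gamma(Q)}\Phi|=|\Phi|$ pointwise. Therefore, for $\Psi\in\cB$,
\[
\la\Psi_\theta,(A_j\otimes1)\Psi_\theta\ra
=\big\|((1-1_{C_j})\otimes1)\,e^{i\theta\gamma(Q)}(g\otimes g)\Psi\big\|^2\longrightarrow0
\]
uniformly in $\theta$, and likewise for $1\otimes A_j$. By \eqref{limit},
\begin{equation}\label{kill}
(\ell(\tau q,p)\otimes1)\Psi(p,q)=(1\otimes\ell(\tau p,q))\Psi(p,q)=0
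\end{equation}
for almost all $(\tau,p,q)$.

For $s=2p\cdot q\in I$ let $\mathcal V(p,q)$ be the space of values at $(p,q)$ of the sections in the chosen eigenspace. Let $\cX_s$ be the smallest subspace with $\mathcal V(p,q)\subset\cX_s\otimes\cX_s$. The stabilizer of $(p,q)$ in $\SL$ preserves $\mathcal V(p,q)$ and acts by the matrices $e^{i\varphi h}\otimes e^{-i\varphi h}$. So the supports of $\mathcal V(p,q)$ in the two factors are $h$-invariant, and hence independent of the identification of the fibers with $\C^n$. As $\SL$ is transitive on the pairs with given $s$, their sum $\cX_s$ indeed depends only on $s$.

The values of a dense sequence in $\cB$ span $\mathcal V(p,q)$ almost everywhere. So \eqref{kill} says that $\ell(\tau q,p)\cX_{2p\cdot q}=0$ for almost all $(\tau,p,q)$ with $2p\cdot q\in I$. Substitute $y=\tau q$. For fixed $(y,p)$ with $y\cdot p>0$, the number $s=2p\cdot y/\tau$ runs through $]0,\infty[$. Hence, for almost every $(y,p)$, the matrix $\ell(y,p)$ annihilates $\cX_s$ for almost every $s\in I$. By the minimality of $X$, the span of these $\cX_s$ contains $\cX$.
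\end{proof}

For the rest of this subsection fix $U\in G$ and put $V(a)=U^*T_aU\in G$.

\begin{prop}\label{asymp}
Let $a,c\in\R^4$ and $D=V(a)T_c-T_cV(a)$. Then
\[
\fm\big(b\mapsto\|DT_b\psi\|^2\big)=0\quad\text{ for all }\psi\in X .
\]
\end{prop}
\begin{proof}
Put $F(b)=\|DT_b\psi\|^2$ and suppose that $\fm(F)=2\eps>0$.

\textbf{Step 1: Choice of translations.} Let $(g_i,\psi_i)_{i\ge1}$ enumerate the pairs in which $g_i$ is $U$ or $V(ta)$ with $t\in\mathbb Q\cap[0,1]$, and $\psi_i$ belongs to a fixed countable dense subset of $X$. By Lemma~\ref{tight} there are compact sets $C_{ij}$ such that the functions
\[
F_{ij}(b)=\|(1-1_{C_{ij}})g_iT_b\psi_i\|^2
\]
satisfy $\fm(F_{ij})\le4^{-i-j}$. With the pairs $(\xi_l,\eta_l)$ from Remark~\ref{pairs} we define
\[
Y_N=\sum_{i,j=1}^N2^{i+j}F_{ij},\qquad
E_N(b)=\sum_{l=1}^N|\la T_b\eta_l,V(a)T_b\xi_l\ra|^2 .
\]
Then $\fm(Y_N)\le1$, and $\fm(E_N)=0$ by Lemma~\ref{average}(a). So there is a point $b_N$ at which $F-\eps Y_N-NE_N\ge\eps/2$. Since $F$ is bounded, we obtain:
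\begin{itemize}
\item[(i)] $F(b_N)\ge\eps/2$.
\item[(ii)] $E_N(b_N)\to0$.
\item[(iii)] $Y_N(b_N)$ is bounded. Hence $(g_iT_{b_N}\chi)_N$ is tight for all $i$ and all $\chi\in X$.
\end{itemize}
After passing to a subsequence, the operators $W_N(t)=T_{-b_N}V(ta)T_{b_N}\in G$ converge weakly to some $v(t)$ for every rational $t\in[0,1]$. By (ii), $v(1)$ commutes with $T$.

\textbf{Step 2: $v(1)$ is isometric on $X$.} Let $B=B(t)$ be the compression of $v(t)^*v(t)$ to $X$. For $\Xi\in\cB\subset X\otimes X$ the sequence $(W_N(t)\otimes W_N(t))\Xi$ is tight by (iii). Compressing the equations of Proposition~\ref{split} to $X\otimes X$ gives
\[
(B\otimes1)\Xi=(B\otimes B)\Xi=(1\otimes B)\Xi .
\]
It follows that $B$ commutes with the marginals and that $B^2=B$ on their ranges. By \eqref{marg}, $B(t)$ is given by a constant projection matrix on $\cX$. For $\chi\in X$ we have
\[
\|(v(t)-v(t'))\chi\|\le\sup_N\|(T_{(t-t')a}-1)UT_{b_N}\chi\| ,
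\]
and by (iii) the right hand side tends to $0$ with $t-t'$. So $t\mapsto B(t)$ is uniformly continuous on $\mathbb Q\cap[0,1]$, and the rank of the matrix $B(t)$ is constant. As $B(0)=1$, we get $B(1)=1$.

By Step 2, $W_N(1)\to v(1)$ strongly on $X$. Since $\psi$ and $T_c\psi$ lie in $X$,
\[
T_{-b_N}DT_{b_N}\psi=[W_N(1),T_c]\psi\longrightarrow[v(1),T_c]\psi=0 .
\]
This contradicts (i).
\end{proof}

\begin{thm}\label{dependent}
If some eigenvalue of some $Q^J(s)$ depends on $s$, then $T$ is normal in $G$, and $G$ is locally compact.
\end{thm}
\begin{proof}
Fix $a\in\R^4$, and put $g_1=V(a)T_c$, $g_2=T_cV(a)$ and $D=g_1-g_2$. By Proposition~\ref{asymp} and \eqref{mean}, $\ell^{D^*D}(y,p)\cX=0$ almost everywhere. For $\Psi\in\cB$ and every $\theta$ we have
\begin{align*}
\|(g_1\otimes g_1-g_2\otimes g_2)\Psi\|&=\|(g_1\otimes g_1-g_2\otimes g_2)\Psi_\theta\|\\
&\le\|(D\otimes1)\Psi_\theta\|+\|(1\otimes D)\Psi_\theta\|.
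\end{align*}
By \eqref{limit} with $A=D^*D$, the left hand side vanishes. So
\[
k(c):=V(a)^*T_cV(a)T_{-c}\in G
\]
satisfies $k(c)\otimes k(c)=1$ on $\cB$ for all $c$. Thus $k(c)$ commutes with the marginals. It preserves $X$, and by \eqref{marg} it acts there as a constant matrix.

On $X$ the map $c\mapsto k(c)$ is therefore a continuous representation of $\R^4$. If $c\mapsto e^{ic\cdot r}$ is one of its characters, then $\Sigma+r$ lies in the spectrum of $c\mapsto V(a)^*T_cV(a)$, which is $\overline\Sigma$. By \eqref{shift}, $r=0$. Hence $k(c)=1$ on $X$, and Proposition~\ref{propagate} gives $k(c)\in K$. The same argument, now applied on $\cH$, shows that $k(c)=1$. We have proved that $V(a)$ commutes with $T$.

By Proposition~\ref{central}, $V(a)=T_{La}k'(a)$ with a linear map $L$ and a continuous homomorphism $k':\R^4\to K$. Let $L'$ be the Minkowski adjoint of $L$. On an eigenspace where $k'(a)=e^{ia\cdot r}$, the generator of $V$ is multiplication by $L'p+r$. As $V$ is unitarily equivalent to $T$, its spectral measure is equivalent to $\mu$. In particular it vanishes on hyperplanes, so $L'$ is invertible. Moreover $(L'p+r)\cdot(L'p+r)=0$ on $\Sigma$. The term linear in $p$ gives $r=0$. Thus $U^*T_aU=T_{La}$, and $T$ is normal.

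By Lemma~\ref{normal}, a subgroup of index at most two in $G$ lies in the $\sigma$-compact set $\bigcup_{\lambda>0}\pi(\cP)\,\delta_\lambda\,\mathrm U(n)^h$. Since $G$ is closed, it is $\sigma$-compact. By Baire's theorem a $\sigma$-compact Polish group is locally compact.
\end{proof}

\section{The structure of the symmetry group}

In this section $G_1$ is any closed subgroup of $G$ which contains $\pi(\cP)$, and $K_1=K\cap G_1$. By Proposition~\ref{central} the centralizer of $T$ in $G_1$ is $T\times K_1$. We write $\fp=\ft\rtimes\fl$ for the Lie algebra of $\cP$, where $\ft=\R^4$ and $\fl=\so(1,3)$.

\begin{prop}\label{lie}
$G_1$ is a finite-dimensional Lie group.
\end{prop}
\begin{proof}
By Theorems~\ref{uniform} and~\ref{dependent}, $G_1$ is locally compact. The Gleason--Yamabe theorem \cite{MZ55} provides an open subgroup $G'$ and a compact normal subgroup $N$ of $G'$ such that $G'/N$ is a Lie group. The connected group $\pi(\cP)$ lies in $G'$, and it centralizes $N$ by Lemma~\ref{trivial}(a). So $N\subset\mathrm U(n)^h$ is a Lie group, and hence so is $G'$.
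\end{proof}

Let $\fg$ and $\fk$ be the Lie algebras of $G_1$ and $K_1$, and let $\co(1,3)=\fl\oplus\R\,\mathrm{id}$. We recall the infinitesimal form of Liouville's theorem, cf.\ \cite[Ch.~I]{Ko72}. The first prolongation of $\co(1,3)$ is the irreducible $\fl$-module $\R^4$, and the higher prolongations vanish. The full prolongation is $\so(2,4)$.

\begin{prop}\label{algebra}
We have a direct sum of ideals $\fg=\fk\oplus\fs$ with $\fp\subset\fs$. Here $\fs$ is $\fp$, or the extension of $\fp$ by the dilations, or $\so(2,4)$.
\end{prop}
\begin{proof}
For every null vector $a\in\ft$ there is an $x\in\fl$ with $[x,a]=a$, so $\ad a$ is nilpotent. These commuting operators span $\ad\ft$. Hence the filtration
\[
\fg_{-1}=0,\qquad\fg_j=\{x\in\fg:[\ft,x]\subset\fg_{j-1}\}
\]
exhausts $\fg$. We know that $\fg_0=\ft\oplus\fk$. For $j\ge1$ and $x\in\fg_j$, the symmetric multilinear map
\[
\sigma_x(a_1,\dots,a_j)=\ad a_1\cdots\ad a_j\,x\in\ft\oplus\fk
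\]
determines $x$ modulo $\fg_{j-1}$. Denote its components by $\sigma_x^\ft$ and $\sigma_x^\fk$.

The enveloping algebra of $\fg$ acts on the dense space of smooth vectors of $G_1$. If $(e_\alpha)$ and $(e^\alpha)$ are dual bases of $\ft$, then $\sum e^\alpha e_\alpha$ acts as zero, because the particles are massless. Taking commutators with $x$ and then with $a_2,\dots,a_j$, we see that $\sum e^\alpha\sigma_x(e_\alpha,a_2,\dots,a_j)$ acts as zero. In terms of matrix functions this reads
\[
i\,p\cdot\sigma^\ft_x(p,a_2,\dots,a_j)+\sigma^\fk_x(p,a_2,\dots,a_j)=0\qquad(p\in\Sigma).
\]
The two terms have different degrees in $p$, so both vanish. Thus $\sigma_x^\fk=0$, and the linear map $\sigma_x(\,\cdot\,,a_2,\dots,a_j)$ belongs to $\co(1,3)$. In other words, $\fg_j/\fg_{j-1}$ embeds into the $(j-1)$-st prolongation of $\co(1,3)$.

Consequently $\fg=\fg_2$, the module $\fg_2/\fg_1$ is $0$ or $\R^4$, and $\fg_1/\fg_0$ is $\fl$ or $\co(1,3)$. The brackets of $\ft$ with the first prolongation span $\co(1,3)$. So if $\fg_1/\fg_0=\fl$, then $\fg=\fk\oplus\fp$.

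Otherwise complete reducibility gives an element $d$ with $[d,\fl]=0$ and $\ad d|_\ft=\mathrm{id}$, and a decomposition
\[
\fg=(\fk\oplus\R d)\oplus\fl\oplus\fv
\]
into $\fl$-isotypic components, where $\fv\cap\fg_1=\ft$. The first summand is a subalgebra, and $\fk$ is the kernel of its action on $\ft$. Hence $[d,\fk]\subset\fk$. For $k\in\fk$ and $x\in\fv$ we have $\sigma_{[k,x]}=[k,\sigma_x]=0$ in degree $2$, so $[k,x]\in\ft$. Thus $(\ad k)^2=0$ on $\fv$. As $K_1$ is compact, $\ad k$ is semisimple, and $[\fk,\fv]=0$. So $\fk$ is an ideal. A one-parameter group of automorphisms of a compact connected Lie group is inner. After changing $d$ by an element of $\fk$ we therefore have $[d,\fk]=0$. This settles the case $\fv=\ft$.

If $\fv\ne\ft$, then $\sigma_{[d,x]}=-\sigma_x$ in degree $2$, so $\ad d=-1$ on $\fv/\ft$. Hence $\ad d$ defines a grading of $\fg/\fk$ with three summands, and the maps $\sigma$ identify $\fg/\fk$ with the full prolongation $\so(2,4)$. By Levi's theorem this algebra lifts to a subalgebra $\fs$. Homomorphisms of $\fs$ and $\fp$ into compact Lie algebras are trivial. Hence $[\fs,\fk]=0$ and $\fp\subset\fs$.
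\end{proof}

Let $\varsigma=\mathrm{diag}(1,-1,-1,-1)$ denote the space reflection.

\begin{thm}[Coleman--Mandula theorem for massless particles]\label{main}
Let $Q$ be a scattering operator, and let $G_1\supset\pi(\cP)$ be a closed group of unitary operators $U$ on $\cH$ with $[U\otimes U,Q]=0$. Then $G_1$ is a finite-dimensional Lie group, whose Lie algebra is described by Proposition~{\rm\ref{algebra}}. Its internal symmetries form a compact normal subgroup $K_1$, and one of the following holds.
\begin{itemize}
\item[\rm(a)] $G_1/K_1\cong\R^4\rtimes(\mathrm{SO}_0(1,3)\cdot\Delta)$ for a closed subgroup $\Delta\subset\R_{>0}\times\{1,\varsigma\}$.
\item[\rm(b)] $G_1/K_1$ is isomorphic to the conformal group $\mathrm{SO}_0(2,4)/\{\pm1\}$ or to its extension by $\varsigma$.
\end{itemize}
In both cases $\pi(\cP)$ is mapped onto the usual Poincar\'e subgroup. Case {\rm(b)} can occur only if the eigenvalues of all $Q^J(s)$ are independent of $s$.
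\end{thm}
\begin{proof}
Suppose first that $\fs\ne\so(2,4)$. Then $[\fg,\fg]=[\fk,\fk]\oplus\fp$, and $\fp$ is a characteristic ideal because it has no non-zero homomorphism into $[\fk,\fk]$. The kernel of the homomorphism
\[
G_1\to\Aut(\fp)=\R^4\rtimes(\R_{>0}\cdot\mathrm O(1,3))
\]
is $K_1$. By Lemma~\ref{normal} its image has the form in (a) for some subgroup $\Delta$. By the same lemma, $\Delta\cap\R_{>0}$ is the set of all $\lambda$ for which $\delta_\lambda\mathrm U(n)^h$ meets $G_1$. This set is closed since $\mathrm U(n)^h$ is compact. It has index at most two in $\Delta$, so $\Delta$ is closed.

Now let $\fs=\so(2,4)$. This is the only non-compact simple ideal of $\fg$, so we obtain a homomorphism $G_1\to\Aut(\fs)=\mathrm O(2,4)/\{\pm1\}$. A conformal transformation commuting with the Poincar\'e group is the identity. Hence the kernel is $K_1$. The image contains the identity component, and the four components are represented by $\pm1,\pm\varsigma\in\mathrm O(1,3)$. The elements $-1$ and $-\varsigma$ reverse the sign of the energy. They cannot be implemented by unitary operators, because the energy is positive. This gives (b).

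In both cases the isomorphism is one of Lie groups, by the open mapping theorem. The last assertion follows from Theorem~\ref{dependent}, since $T$ is not normal in case (b).
\end{proof}

\section{Applications}

\subsection{Symmetries of the $S$-matrix}

Let $S$ be a Poincar\'e invariant unitary operator on the Bose--Fermi Fock space over $\cH$, and let $S_2$ be its compression to the two-particle space. By unitarity, the compression of $(S-1)^*(S-1)$ is
\[
Q=2-S_2-S_2^*\ge0 .
\]
We extend it by zero to $\cH\otimes\cH$. Condition (A1) holds if the partial waves of $S_2-1$ are locally Lipschitz in $s$ and tend to zero for $J\to\infty$. This is the case, for instance, if the two-to-two amplitudes are analytic in a neighborhood of the physical region. Condition (A2) is the hypothesis of \cite{CM67} that any two plane waves scatter at almost all energies.

\begin{cor}
If {\rm(A1)} and {\rm(A2)} hold, then the conclusions of Theorem~{\rm\ref{main}} hold for the group of all unitary operators on $\cH$ which preserve the statistics and whose second quantization commutes with $S$.
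\end{cor}
\begin{proof}
This is a closed subgroup of $G$ containing $\pi(\cP)$.
\end{proof}

\subsection{Isometries of the Strichartz norm}

Let $n=1$ and $h=0$. The functions $u_\psi=\widehat{\psi\mu}$, $\psi\in\cH$, are the positive frequency solutions of the wave equation with data in $\dot H^{1/2}(\R^3)$. The group $\mathrm{SO}_0(2,4)$ acts unitarily on them by conformal transformations of weight one \cite{JV77}. This action preserves $\int|u_\psi|^4$.

\begin{cor}
A unitary operator $U$ on $L^2(\Sigma)$ satisfies $\|u_{U\psi}\|_4=\|u_\psi\|_4$ for all $\psi$ if and only if it is a product of a constant phase, an element of $\mathrm{SO}_0(2,4)$ and possibly the space reflection.
\end{cor}
\begin{proof}
The projection $Q=\Pi_0$ onto the functions of $p+q$ is a scattering operator. By Plancherel's theorem $\la\psi\otimes\psi,Q(\psi\otimes\psi)\ra=c\,\|u_\psi\|_4^4$ with $c>0$. Since $Q$ vanishes on antisymmetric tensors, polarization shows that $U$ preserves the norm in question if and only if $U\in G$. Here $K=\mathrm U(1)$, and $G$ contains the conformal transformations and the space reflection. Now apply Theorem~\ref{main}.
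\end{proof}

\begin{rmk}
The preceding corollary shows that case (b) of Theorem~\ref{main} occurs. For case (a) take $Q=f(s)\Pi_0$, where $f$ is positive, bounded, locally Lipschitz and not constant. Then $\Delta\cap\R_{>0}$ is the group of all $\lambda$ with $f(\lambda^2s)=f(s)$ for all $s$. It is infinite cyclic if $f$ is periodic in $\log s$. So the symmetry group can have infinitely many components, which its Lie algebra does not detect.
\end{rmk}

\appendix
\section{Appendix: Averages over translations}

The results of this appendix concern only the free one-particle space. Part (a) of the following lemma is a variant of the velocity averaging lemmas of kinetic theory, cf.\ \cite{GLPS88}.

\begin{lem}\label{average}
Let $\xi,\eta\in\cH$ be bounded, with disjoint compact supports. The following limits for $R\to\infty$ are uniform over all operators $A$ with $\|A\|\le1$.
\begin{itemize}
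\item[\rm(a)] $R^{-4}\int_{|b|\le R}|\la T_b\eta,AT_b\xi\ra|^2\,db\to0$. In particular every translation invariant mean vanishes on the function $b\mapsto|\la T_b\eta,AT_b\xi\ra|^2$.
\item[\rm(b)] $\int w(y)\la T_{Ry}\eta,AT_{Ry}\xi\ra\,d\mu(y)\to0$ for every $w\in L^1(\Sigma)$.
\end{itemize}
\end{lem}
\begin{proof}
Let $\eps>0$. Partition $\supp\xi$ into $O((R/\eps)^3)$ sets $O_i$ of diameter at most $\eps/R$, and let $F_R$ be the projection onto the span of the vectors $1_{O_i}\xi$. Then
\begin{equation}\label{rank}
\operatorname{rank}F_R\le c\,(R/\eps)^3,\qquad\|(1-F_R)T_b\xi\|\le\eps\|\xi\|\quad\text{for }|b|\le R .
\end{equation}

(a) We first note that the image of $\mu\otimes\mu$, restricted to $\supp\xi\times\supp\eta$, under $(p,p')\mapsto r=p-p'$ has a bounded density. Indeed, near $\supp\eta$ the measure $\mu$ is the weak limit of the measures $(2\beta)^{-1}1_{\{|p'\cdot p'|<\beta\}}\,d^4p'$ for $\beta\to0$. If we use these in the second variable, the density at $r$ is at most
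\[
(2\beta)^{-1}\mu\{p\in\supp\xi:|r\cdot r-2r\cdot p|<\beta\}\le c/|r|
\]
by \eqref{slab}. As the supports are disjoint, $|r|$ is bounded below.

The squared Hilbert--Schmidt norm of $AF_R$ is at most $\operatorname{rank}F_R$. Hence
\[
\la T_b\eta,AF_RT_b\xi\ra=\iint e^{ib\cdot(p-p')}u(p,p')\,d\mu(p)\,d\mu(p'),
\]
where $u$ is supported in $\supp\xi\times\supp\eta$ and $\|u\|_2^2\le c(R/\eps)^3$. By the Cauchy--Schwarz inequality on the fibers of $p-p'$ and by Plancherel's theorem, the squared $L^2(\R^4)$-norm of this function of $b$ is at most $c'(R/\eps)^3$. With \eqref{rank}, the expression in (a) is $O(\eps^{-3}R^{-1}+\eps^2)$. This proves the limit. Replacing $A$ by its translates shows that the limit is also uniform in the center of the ball, which gives the assertion on means.

(b) We show that
\[
\rho_R=\int w(y)\,|T_{Ry}\xi\ra\la T_{Ry}\eta|\,d\mu(y)
\]
tends to $0$ in trace norm. This norm is at most $\|w\|_1\|\xi\|\|\eta\|$, so we may assume that $w$ is smooth with compact support. Split $w$ by a partition of unity into pieces with small angular supports. For each piece remove from $\xi$ the momenta in a slightly larger angular region. The total error is arbitrarily small. We may thus assume that $y\cdot p>0$ on $\supp w\times\supp\xi$.

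The kernel of $\rho_R$ is $\xi(p)\eta(p')^*\int w(y)e^{iRy\cdot r}d\mu(y)$ with $r=p-p'\ne0$. The phase is stationary at $y\in\Sigma$ only if $r$ is a multiple of $y$. This does not happen, because $r\cdot(p+p')=0$ while $y\cdot(p+p')>0$. Hence the Hilbert--Schmidt norm $\|\rho_R\|_2$ decays faster than any power of $R$. Let $F$ be the projection from \eqref{rank} for the radius $R\max_{\supp w}|y|$. Then
\[
\|\rho_R\|_1\le(\operatorname{rank}F)^{1/2}\|\rho_R\|_2+\eps\|w\|_1\|\xi\|\|\eta\|,
\]
and the assertion follows.
\end{proof}

\begin{rmk}\label{pairs}
There is a sequence of pairs $(\xi_l,\eta_l)$ as in Lemma~\ref{average} such that every bounded operator $A$ with $\la\eta_l,A\xi_l\ra=0$ for all $l$ commutes with $T$. To obtain it, fix a countable base of relatively compact open sets in $\Sigma$. For any two members $O,O'$ with disjoint closures, take all pairs from countable dense sets of bounded sections in $1_O\cH$ and $1_{O'}\cH$. The condition then implies $1_{C'}A1_C=0$ for all disjoint compact sets $C,C'$. Hence $A$ commutes with the spectral projections of $T$.
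\end{rmk}

\end{document}
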